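\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\qed}{\hfill$\Box$}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\centerline{\Large\bf A Short Proof of the Pole Distribution}
\vskip 0.3 cm
\centerline{\Large\bf of PVI Transcendents near a Critical Point}
\vskip 0.3 cm
\centerline{Claude. Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Guzzetti's theorem on the two sequences of poles which certain Painlev\'e VI transcendents have near $x=0$. We rewrite the elliptic form of the equation in an angle variable which is regular at the poles, so that the implicit function theorem locates them. The resulting series converges for every value of the parameter. Its first coefficients, originally found by computer algebra, come from one elementary integral.
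\end{abstract}

\section{Introduction}

Let $\mu\in{\bf C}$ and $\theta:=2\mu-1$. We denote by $PVI_\mu$ the equation
\begin{align*}
\frac{d^2y}{dx^2}={}&\frac12\left[\frac1y+\frac1{y-1}+\frac1{y-x}\right]\left(\frac{dy}{dx}\right)^2-\left[\frac1x+\frac1{x-1}+\frac1{y-x}\right]\frac{dy}{dx}\\
&+\frac{y(y-1)(y-x)}{2x^2(x-1)^2}\left[\theta^2+\frac{x(x-1)}{(y-x)^2}\right].
\end{align*}
It governs three dimensional semisimple Frobenius manifolds \cite{Dub}.

Guzzetti \cite{G} showed that a family of its solutions has poles which approach $x=0$ along two rays, and he gave a series for their positions (see also \cite{Grev}). His proof inserts a formal series into the expansion of $1/y$, evaluates the recursion by computer algebra from four orders of that expansion, and uses a separate estimate away from the rays. The case $\mu=1/2$ is treated apart, and only in that case is the series shown to converge. Shimomura \cite{Sh15} later studied sequences of poles by means of convergent solutions of the Schlesinger equations, and proved their spiral distribution on the universal covering. In another line of work, poles of Painlev\'e VI are related to classical conformal blocks \cite{LLNZ,BGG,DGP}.

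In this paper we prove the main theorem of \cite{G} by hand, for all $\mu$ at once. Apart from classical formulas for elliptic functions and the elliptic form of the equation, the proof needs one contraction, one use of the implicit function theorem and one integral.

The solutions in question are the following \cite{G10}. Let $\nu>0$ and $d\in{\bf C}$, with $\theta\neq\pm2i\nu$, and put $w=e^{2id}x^{2i\nu}$. Then $y(x)$ is the solution of $PVI_\mu$ with
\begin{equation}\label{exp}
\frac1{y(x)}=\sum_{n=1}^\infty x^{n-1}y_n(x),\qquad y_n(x)=\sum_{m=-n}^nA_{nm}(\nu,\mu)\,w^m ,
\end{equation}
\begin{equation}\label{y1}
y_1(x)=\frac{(\theta-2i\nu)^2w-2(\theta^2-4\nu^2)+(\theta+2i\nu)^2w^{-1}}{16\nu^2}.
\end{equation}
In each sector $|\arg x|<\vartheta$, the series converges for small $x\ne0$ to a holomorphic function of $x$ and $w$. To locate the poles we use only that
\begin{equation}\label{hyp}
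1/y(x)=y_1(x)+O(x)\qquad\hbox{as $x\to0$ in each sector.}
\end{equation}

\subsection{The Poles near $x=0$ and Statement of the Results}

Let $L=\ln\frac{\theta+2i\nu}{\theta-2i\nu}$, with $-\pi<\Im L\le\pi$, and set
$$
b_1=-\frac\theta2,\quad d_1=d;\qquad\qquad b_2=\frac\theta2,\quad d_2=d+iL .
$$
Values of $x$ are regarded as points of the universal covering of a punctured disk.

\begin{teo}\label{T1}
The zeros of $y_1(x)$ are
$$
x_k(j)=\exp\left\{-\frac{d_j+k\pi}{\nu}\right\},\qquad k\in{\bf Z},\quad j=1,2 .
$$
For $j=1,2$ and all sufficiently large $k$, the solution (\ref{exp}) has a pole at
\begin{equation}\label{poles}
\xi_k(j)=x_k(j)-\frac12x_k(j)^2+\sum_{N=3}^\infty\Delta_N(j)\,x_k(j)^N .
\end{equation}
This power series has positive radius of convergence. Its coefficients do not depend on $k$ or $d$, and can be computed from the $A_{nm}$. In particular,
\begin{equation}\label{Delta}
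\Delta_3(j)=\frac{11}{64}+\kappa_j,\qquad \Delta_4(j)=-\frac3{64}-\kappa_j,\qquad
\kappa_j:=\frac{b_j^2(1-b_j)^2}{64(1+\nu^2)^2}.
\end{equation}
\end{teo}

This is Theorem 1 of \cite{G}, with a convergent series in place of an asymptotic one. The four coefficients listed there are those in (\ref{Delta}), because
$$
\kappa_1=\frac{16\mu^4-8\mu^2+1}{1024(1+\nu^2)^2},\qquad
\kappa_2=\frac{16\mu^4-64\mu^3+88\mu^2-48\mu+9}{1024(1+\nu^2)^2}.
$$
A few more lines show that the list of poles is complete.

\begin{teo}\label{T2}
For each $\vartheta>0$ there is $\epsilon>0$ such that every pole of $y(x)$ in $0<|x|<\epsilon$, $|\arg x|<\vartheta$ is one of the $\xi_k(j)$. If $\mu\ne1/2$, these poles are simple and the two sequences are disjoint. If $\mu=1/2$, they are double and $\xi_k(2)=\xi_{k-1}(1)$.
\end{teo}

\noindent{\bf Remark on the sources of the method:} The elliptic form is due to Fuchs and Painlev\'e, and we take it from Manin \cite{Ma}. Guzzetti \cite{G01,G02} used it to study critical behaviors by successive approximations; for earlier constructions of convergent solutions see Shimomura \cite{Sh87}. Action--angle variables for the potential $1/\sin^2u$ are classical, and so is the integral equation of Lyapunov--Perron type in Section \ref{PP}. Closest to our pole equation (\ref{E}) is a formula of Bershtein, Gavrylenko and Grassi \cite{BGG}. Using tau functions and blowup relations, they express the pole condition for the elliptic equation through a derivative of the classical conformal block. We do not use that theory. Our contribution is the elementary derivation, based on the observation that the angle variable removes the singularity of the elliptic equation at the poles.

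\vskip 0.2 cm
Section \ref{EF} introduces the angle variable, and Section \ref{EX} gives two examples. The remaining sections contain the proofs.

\section{Elliptic Form and Angle Variable}\label{EF}

Let $\wp(u)$ be the Weierstrass function with periods $\pi$ and $\pi\tau$. Let $e_1,e_2,e_3$ be its values at $\pi/2$, $\pi(1+\tau)/2$, $\pi\tau/2$. We put
$$
q=e^{i\pi\tau},\qquad z=16q=e^s,\qquad {}'=\frac d{ds}.
$$
By \cite[Theorem 1.4]{Ma},\footnote{Manin uses the periods $1,\tau$, with the roles of the half periods $1/2$ and $\tau/2$ exchanged. The two versions differ by a rescaling and by $(u,\tau)\mapsto(u/\tau,-1/\tau)$, which preserves the equation.} the substitution $x=\frac{e_2-e_3}{e_1-e_3}$, $y=\frac{\wp(u)-e_3}{e_1-e_3}$ turns $PVI_\mu$ into
\begin{equation}\label{ell}
u''=\frac{\theta^2}{8}\,\partial_u\wp(u).
\end{equation}
We also need the standard expansions \cite[\S\S23.8, 23.17]{DLMF}
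\begin{equation}\label{lam}
x=\lambda(z):=z\prod_{n\ge1}\left(\frac{1+q^{2n}}{1+q^{2n-1}}\right)^8=z-\frac12z^2+\frac{11}{64}z^3-\frac3{64}z^4+O(z^5),
\end{equation}
$$
\wp(u)=\frac1{\sin^2u}-\frac13+16\sum_{n\ge1}\frac{nq^{2n}}{1-q^{2n}}\sin^2nu,\qquad |\Im u|<\pi\Im\tau .
$$

Put $v=\sin^2u$. Since $\sin^2nu$ is a polynomial in $v$, we have
\begin{equation}\label{U}
\wp(u)=\frac1v-\frac13+U(v,z),\qquad U(v,z)=\frac{z^2v}{16}+O(z^4).
\end{equation}
For $v$ in any fixed disk and $z$ small, $U$ is holomorphic and even in $z$. At $z=0$ we have $e_1=2/3$ and $e_3=-1/3$. Hence, with $G$ holomorphic in the same range,
\begin{equation}\label{v}
\frac1y=\frac{(e_1-e_3)\,v}{1+v\,(U-\frac13-e_3)}=v\,\bigl(1+z\,G(v,z)\bigr).
\end{equation}

Since $\ln x=s+O(z)$, we can replace sectors by half-strips $|\Im s|<\vartheta$, $\Re s<-R$. The number $R$ is always taken large enough for the given $\vartheta$. By (\ref{hyp}), $1/y$ is bounded in a half-strip. We can therefore solve (\ref{v}) for $v$ there, and we obtain a holomorphic function
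\begin{equation}\label{v0}
v=1/y+O(z)=y_1(z)+O(z).
\end{equation}
{\it The poles of $y$ are the zeros of $v$, with the same multiplicities.}

Now fix $j$, write $b=b_j$ and $\psi=\nu s+d_j$, and define
$$
C(\phi,\omega):=\cos\phi+\frac b\omega\sin\phi .
$$
Letter subscripts on $C$, and later on $U$, $V$, $W$, denote partial derivatives. We have
\begin{equation}\label{id}
\omega C\mp i\omega C_\phi=(\omega\mp ib)e^{\pm i\phi},\qquad\hbox{hence}\qquad (\omega C_\phi)^2=b^2+\omega^2(1-C^2).
\end{equation}
The same identity gives
\begin{equation}\label{c0}
1-C(\psi,\nu)^2=\frac{(b+i\nu)^2e^{2i\psi}-2(b^2-\nu^2)+(b-i\nu)^2e^{-2i\psi}}{4\nu^2}=y_1(z).
\end{equation}
The last equality is (\ref{y1}), because $e^{2i\psi}$ equals $e^{2id}z^{2i\nu}$ for $j=1$ and $e^{-2L}e^{2id}z^{2i\nu}$ for $j=2$. The next proposition says that $v$ itself has the form (\ref{c0}), once $\psi$ and $\nu$ are slightly corrected.

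\begin{prop}\label{P}
There are functions $f(z,p)$ and $g(z,p)$, depending only on $b$ and $\nu$ and vanishing if $b=0$, with the following properties.

{\rm (i)} For each $M>0$, they are holomorphic and uniformly $O(z^2)$ for $|\Im p|<M$ and $z$ small. They are even in $z$ and $\pi$-periodic in $p$, and
\begin{equation}\label{f}
f(z,0)=\frac{b^2z^2}{32}\,\frac{d}{d\nu}\int_{-\infty}^0e^{2t}\left[C(\nu t,\nu)^2-1\right]dt+O(z^4).
\end{equation}

{\rm (ii)} Put $\phi=\psi+f(z,\psi)$, $\omega=\nu+g(z,\psi)$ and $c=C(\phi,\omega)$. Then, in each half-strip,
\begin{equation}\label{rep}
v=1-c^2,\qquad c'=\omega\, C_\phi(\phi,\omega).
\end{equation}
\end{prop}

\noindent{\it Proof:} Section \ref{PP}.

\section{Examples: Picard Solutions and $CP^2$}\label{EX}

If $\mu=1/2$, then $b=0$, so $f=g=0$ and $v=\sin^2(\nu s+d)$. The poles are double and lie at $z=x_k(1)$. Also $L=i\pi$, so $x_k(2)=x_{k-1}(1)$. Thus (\ref{poles}) is the Taylor series (\ref{lam}) of $\lambda$, which is found in \cite{G} by Lagrange inversion.

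The quantum cohomology of $CP^2$ has $\mu=-1$ and $\nu=\frac2\pi\ln\frac{1+\sqrt5}2$ \cite{G}. Here $1024(1+\nu^2)^2\kappa_j$ equals $9$ for $j=1$ and $225$ for $j=2$. Formula (\ref{Delta}) gives $\Delta_3=0.1792\ldots$, $\Delta_4=-0.0542\ldots$ for the first sequence, and $\Delta_3=0.3555\ldots$, $\Delta_4=-0.2305\ldots$ for the second. These agree with the values in \cite{G}.

\section{Proof of Theorem \ref{T1}}\label{PT1}

{\bf The zeros.} By (\ref{y1}), $16\nu^2w\,y_1=(\theta-2i\nu)^2(w-1)(w-e^{2L})$. So $y_1(x)=0$ exactly when $\nu\ln x+d_j\in\pi{\bf Z}$ for $j=1$ or $j=2$. These are the points $x_k(j)$.

\vskip 0.2 cm
\noindent{\bf The poles.} Fix $j$ and take $\vartheta>|\Im d_j|/\nu$. By (\ref{rep}), $v$ vanishes wherever $\phi\in\pi{\bf Z}$. Write $X=x_k(j)$ and $s=\ln X+\eta$, so that $\psi=\nu\eta-k\pi$. Since $f$ is periodic, the equation $\phi=-k\pi$ reads
\begin{equation}\label{E}
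\nu\eta+f(Xe^\eta,\nu\eta)=0 .
\end{equation}
The left side does not contain $k$ or $d$. It is holomorphic near $(X,\eta)=(0,0)$, even in $X$, and equal to $\nu\eta$ at $X=0$. By the implicit function theorem, (\ref{E}) has a unique small solution $\eta(X)$, which is holomorphic and even, with $\eta(0)=0$. Hence, for large $k$, $y$ has a pole at
\begin{equation}\label{Phi}
\xi_k(j)=\Phi(x_k(j)),\qquad \Phi(X):=\lambda\bigl(Xe^{\eta(X)}\bigr),
\end{equation}
and $\Phi$ is holomorphic at $X=0$.

\vskip 0.2 cm
\noindent{\bf The coefficients.} The integral in (\ref{f}) is
\begin{align*}
\int_{-\infty}^0e^{2t}\left[\frac{b^2-\nu^2}{\nu^2}\sin^2\nu t+\frac b\nu\sin2\nu t\right]dt
&=\frac{b^2-\nu^2}{4(1+\nu^2)}-\frac{b}{2(1+\nu^2)}\\
&=\frac{(1-b)^2}{4(1+\nu^2)}-\frac14 .
\end{align*}
Differentiating in $\nu$ gives $f(z,0)=-\nu\kappa_jz^2+O(z^4)$. Since $\eta(X)=O(X^2)$, equation (\ref{E}) yields $\eta(X)=\kappa_jX^2+O(X^4)$. Then, by (\ref{lam}),
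\begin{align*}
\Phi(X)&=\lambda\bigl(X+\kappa_jX^3+O(X^5)\bigr)\\
&=X-\frac12X^2+\left(\frac{11}{64}+\kappa_j\right)X^3-\left(\frac3{64}+\kappa_j\right)X^4+O(X^5).
\end{align*}
This proves (\ref{poles}) and (\ref{Delta}).

Finally, we express the $\Delta_N(j)$ through the $A_{nm}$. Let $H=\Phi(X)/X$. By (\ref{exp}), the germ
$$
\sum_{n,m}A_{nm}\,e^{2im(d-d_j)}X^{n-1}H^{\,n-1+2im\nu}
$$
vanishes at $X=x_k(j)$ for all large $k$, so it vanishes identically. By (\ref{c0}), $x\,dy_1/dx=-2b_j$ at $x_k(j)$. The coefficient of $X^{N-1}$ in the germ is therefore $-2b_j\Delta_N(j)$ plus a polynomial in the earlier $\Delta$'s and the $A_{nm}$ with $n\le N$. This determines $\Delta_N(j)$ if $\mu\ne1/2$. If $\mu=1/2$, then $\Phi=\lambda$ and all coefficients are given by (\ref{lam}). \qed

\section{Proof of Theorem \ref{T2}}

Let $\phi_j$ and $c_j$ be the functions of Proposition \ref{P} for $j=1,2$. Since $c_1^2=c_2^2=1-v$, we have $c_1'/c_1=c_2'/c_2$. At a zero of $v$, this ratio is $\pm\theta/2$ by (\ref{id}) and (\ref{rep}), so it equals $b_j$ for some $j$. For this $j$,
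$$
0=c_j'-b_jc_j=-\frac{\omega^2+b_j^2}{\omega}\,\sin\phi_j .
$$
Here $\omega^2+b_j^2\ne0$ for small $z$, because $\theta\neq\pm2i\nu$. Thus $\phi_j=-k\pi$ for some integer $k$. Then $\eta=s-\ln x_k(j)$ solves (\ref{E}) and is $O(z^2)$, and $X=ze^{-\eta}$ is small. By uniqueness, the pole is $\xi_k(j)$.

At $\xi_k(j)$ we have $v'=-2c_jc_j'=-2b_j$. If $\mu\neq1/2$, these two values are nonzero and different, so the poles are simple and the sequences are disjoint. The case $\mu=1/2$ was described in Section \ref{EX}. \qed

\section{Proof of Proposition \ref{P}}\label{PP}

We first construct $\phi$ and $\omega$ on a thin strip free of poles. An integral equation then extends them across the poles.

\vskip 0.2 cm
\noindent{\bf Step 1: the variables $\phi$ and $\omega$.} Let $c_0=C(\psi,\nu)$. This is a nonconstant Laurent polynomial in $e^{i\nu s}$, so it takes the values $0,\pm1$ only on finitely many horizontal lines. Choose a closed horizontal strip in $|\Im s|<\vartheta$ which avoids these lines. By periodicity, $c_0$ is bounded away from $0,\pm1$ on it. By (\ref{v0}) and (\ref{c0}), for $\Re s$ sufficiently negative there is a holomorphic branch
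$$
c:=\sqrt{1-v}=c_0+O(z).
$$
On a thinner strip, Cauchy's estimate gives $c'=c_0'+O(z)$. There we define $\omega$ and $\phi$ by
\begin{equation}\label{def}
\omega^2=\frac{c'^{\,2}-b^2}{1-c^2},\qquad e^{i\phi}=\frac{\omega c-ic'}{\omega-ib}.
\end{equation}
By (\ref{id}), these equations hold for $(c_0,\nu,\psi)$ in place of $(c,\omega,\phi)$. Since $\nu\ne0$ and $\nu\pm ib\neq0$, we can choose the branches so that
\begin{equation}\label{asy}
\omega=\nu+O(z),\qquad\phi=\psi+O(z).
\end{equation}
The first equation of (\ref{def}) says $(\omega c-ic')(\omega c+ic')=\omega^2+b^2$. Together with the second, it gives $\omega c\mp ic'=(\omega\mp ib)e^{\pm i\phi}$. Comparing with (\ref{id}), we get
\begin{equation}\label{cc}
c=C(\phi,\omega),\qquad c'=\omega\,C_\phi(\phi,\omega).
\end{equation}

\vskip 0.2 cm
\noindent{\bf Step 2: their equations of motion.} Put $W(c,z)=-\frac{b^2}2U(1-c^2,z)$ and
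\begin{equation}\label{V}
V(\phi,\omega,z):=W\bigl(C(\phi,\omega),z\bigr)=\frac{b^2z^2}{32}\,(C^2-1)+O(z^4).
\end{equation}
Locally write $c=\cos u$. Then $v=\sin^2u$, so $u$ solves (\ref{ell}), and (\ref{def}) becomes $\omega^2=u'^{\,2}-b^2/\sin^2u$. Differentiate this, and use (\ref{ell}), (\ref{U}) and $\theta^2/8=b^2/2$. The singular terms cancel, and we are left with
$$
\omega\omega'=\frac{b^2}2U_v\,v'=-W_c\,c'=-\omega\,W_c\,C_\phi .
$$
So $\omega'=-W_cC_\phi=-V_\phi$. Next, by (\ref{cc}),
$$
\omega C_\phi=c'=C_\phi\phi'+C_\omega\omega'=C_\phi\,(\phi'-V_\omega).
$$
Since $c'$ is not identically zero, we conclude that
\begin{equation}\label{ham}
\phi'=\omega+V_\omega,\qquad\omega'=-V_\phi .
\end{equation}
The function $V$ has no singularity at $C=\pm1$. It is even in $z$ and $\pi$-periodic in $\phi$.

\vskip 0.2 cm
\noindent{\bf Step 3: the integral equation.} Fix $M>0$. Let ${\cal B}$ be the set of continuous maps $h=(h_1,h_2):(-\infty,0]\to{\bf C}^2$ with $|h_1|,|h_2|\le\nu/2$, with the supremum norm. For parameters $z$ and $p$, with $z$ small and $|\Im p|<M$, define
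$$
(Th)(r)=\int_{-\infty}^r\Bigl(V_\omega+(t-r)V_\phi,\ -V_\phi\Bigr)\,dt ,
$$
where $V_\phi$ and $V_\omega$ are evaluated at $\bigl(p+\nu t+h_1(t),\ \nu+h_2(t),\ ze^t\bigr)$.

The function $C$ and its first and second derivatives are bounded for $|\Im\phi|\le M+\nu$, $|\omega-\nu|\le\nu/2$. So, at the points above, the first and second derivatives of $V$ in $(\phi,\omega)$ are uniformly $O(z^2e^{2t})$. Also $\int_{-\infty}^r(1+r-t)e^{2t}dt\le1$ for $r\le0$. Hence both $\|Th\|$ and the Lipschitz constant of $T$ are $O(z^2)$.

For small $z$, $T$ is therefore a contraction of ${\cal B}$. Its fixed point $h$ satisfies $h=O(z^2)$ and $h=T(0)+O(z^4)$. It is the uniform limit of the iterates $T^n(0)$, so it is holomorphic in $(z,p)$, even in $z$ and $\pi$-periodic in $p$. By uniqueness it does not depend on $M$, and it is zero if $b=0$. We set
$$
f(z,p)=h_1(0),\qquad g(z,p)=h_2(0).
$$
Then
$$
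f(z,0)=\int_{-\infty}^0(V_\omega+tV_\phi)(\nu t,\nu,ze^t)\,dt+O(z^4).
$$
The integrand is $\frac d{d\nu}V(\nu t,\nu,ze^t)$, so (\ref{V}) gives (\ref{f}). This proves (i).

\vskip 0.2 cm
\noindent{\bf Step 4: identification.} Take $M>\nu\vartheta+|\Im d_j|$. Let $s$ lie in the thin strip of Step 1, with $\Re s$ sufficiently negative, and put
$$
h_1(r)=\phi(s+r)-\psi(s+r),\qquad h_2(r)=\omega(s+r)-\nu .
$$
By (\ref{asy}), $h$ belongs to ${\cal B}$ and tends to $0$ as $r\to-\infty$. By (\ref{ham}), $dh_2/dr=-V_\phi$ and $dh_1/dr=h_2+V_\omega$. Integrating these from $-\infty$ gives $h=Th$, with the parameters $z=e^s$ and $p=\psi(s)$. Hence $\phi=\psi+f(z,\psi)$ and $\omega=\nu+g(z,\psi)$ on the thin strip, and (\ref{rep}) holds there by (\ref{cc}). With $\phi$, $\omega$ and $c$ given by the formulas in (ii), both sides of the identities (\ref{rep}) are holomorphic in the whole half-strip. So they hold throughout it. \qed

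\end{document}
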